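# A public, seedless Toeplitz extractor of optimal rate for series generated in Bell's experiment.

Claude

*Autonomous unpublished manuscript*

The outcomes of a Bell's experiment must pass through an extractor before they can be used as a key. Nonaka *et al.* built a Toeplitz extractor from the raw series itself, and found that its output passes standard tests. Tests, however, cannot show that a series is secret. Here we construct a self-seeded Toeplitz extractor and prove it secure against a quantum eavesdropper who knows it in advance and prepares an arbitrary state of all the rounds. The measurement devices are uncharacterized but have no memory. For every CHSH value $S>2$, the extractor attains the rate $1-h\big(\tfrac12-\tfrac12\sqrt{S^2/4-1}\big)$, where $h$ is the binary entropy. This is optimal even among extractors with a perfect seed. The best previous seedless rate for a protocol that tests few rounds is zero below $S\approx2.62$, and at $S=2.73$ it is 0.21, against 0.78 here. The result extends to quantum key distribution (QKD), and we show that the hypothesis of no memory cannot be dropped. The original extractor is proved secure for independent rounds of high quality, and insecure in general.

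## 1. Introduction.

A series used as a key must be uniform, and also unknown to everybody else. Nonaka, Agüero, Kovalsky and Hnilo [1] observed that most series of outcomes from their Bell's setup fail statistical tests. They filled a Toeplitz matrix with one part of such a series and multiplied it by another part. The product passed their tests, and they judged it suitable, in principle, for QKD. They also stressed that the eavesdropper (Eve) may know the extractor.

The usual security proofs do not cover this procedure, for they require an independent random seed. With a seed, the number of secret bits per round certified by a CHSH value $S$ is [2,3]

$$R(S)=1-h\Big(\tfrac12-\tfrac12\sqrt{S^2/4-1}\Big).\tag{1}$$

Deterministic extraction from Bell correlations goes back to Masanes [4]. For memoryless devices acting on an arbitrary quantum state, the closest results are two:

*i)* Foreman and Masanes [5] extract one bit with the XOR function, and many bits with non-explicit functions. Their protocol spends a large part of the rounds on testing.

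*ii)* Lin, Foreman and Masanes [6] test a vanishing fraction of the rounds. They use matrices that meet a condition of Gilbert–Varshamov type, whose existence they prove, and obtain

$$R_{\rm LFM}(S)=1-h\Big(\frac{2\sqrt2-S}{\sqrt2-1}\Big),\qquad S>2.621\ldots\tag{2}$$

This reaches eq.1 only at maximal violation. Related seedless extractors for trusted quantum systems appear in [7-9].

In this paper we close the gap between eq.2 and eq.1 with an explicit function. It computes a seed from the raw series, and uses that seed to hash most of the same series. This plan is due to Gabizon, Raz and Shaltiel [10], who devised it for classical bit-fixing sources. In our case no position need be perfectly random, and Eve's attacks may be in superposition. The new steps, which deal with these two facts, are Lemmas 2 and 3.

Section 2 sets the model and lists the tools. Section 3 contains the results and their proofs.

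## 2. Model of the setup and analysis tools.

### *2.1 Generation of the series.*

There are $n$ rounds. In round $i$, Alice and Bob hold finite-dimensional systems $\mathcal A_i$ and $\mathcal B_i$, with binary measurements $A_0,A_1$ and $B_0,B_1$. The measurements are arbitrary and may vary with $i$, but they act only on the systems of round $i$. This is the hypothesis of *no memory* of [5,6]. The joint state of all the rounds and Eve is arbitrary.

Each round is, independently, a *test round* with probability $\gamma$ and a *key round* otherwise. In a test round the settings are uniform, and we put $V_i=+4$ if the CHSH game is won and $V_i=-4$ if it is lost. In a key round Alice measures $A_0$, and $V_i=0$. The mean of $V_i/\gamma$ is therefore that of

$$C=A_0B_0+A_0B_1+A_1B_0-A_1B_1 .$$

A threshold $S\in(2,2\sqrt2)$ and a length $N$ are fixed in advance. The run is accepted if $\hat S=\sum_iV_i/(\gamma n)\ge S$ and there are at least $N$ key rounds. The *raw series* $z\in\{0,1\}^N$ consists of Alice's first $N$ outcomes in key rounds.

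### *2.2 Secrecy and QKD.*

The extracted series is $Y=f(z)\in\{0,1\}^m$, where $f$ is fixed and public. Its *error* is

$$\varepsilon=\tfrac12\|\rho_{YE}-2^{-m}\mathbb 1\otimes\rho_E\|_1 .$$

Here $\rho$ is the subnormalized state of the accepted runs. The system $E$ includes Eve's quantum system, the types of the rounds and all test data. No test, even one with access to $E$, distinguishes $Y$ from an ideal key with advantage above $\varepsilon$.

In QKD, Bob uses a third memoryless measurement in the key rounds. Alice sends messages to correct and verify his series, and a failed verification rejects the run. These messages are added to $E$. The probability of accepting with unequal keys is added to $\varepsilon$.

### *2.3 Tools used.*

Logarithms are in base 2, and operations on bits are modulo 2.

*Toeplitz product.* We write $(T(t)x)_i=\sum_jt_{i+j}x_j$, with indices starting at 0. This is a Toeplitz product after reversing $x$. If strings are read as binary polynomials, then

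$$u\cdot T(t)x=t\cdot(ux),\tag{3}$$

where $ux$ is the product of polynomials. For $x\ne0$ and uniform $t$, it follows that $T(t)x$ is uniform. The family is thus two-universal.

*Leftover hashing* [11]. Suppose a string can be guessed from quantum side information with probability at most $2^{-a}$, in a possibly subnormalized state. Its two-universal hash to $m_0$ bits, with an independent public seed, has error at most $2^{(m_0-a)/2}$.

*Balanced matrices* [12]. A binary matrix with $M$ columns is *$\beta$-balanced* if every nonempty sum of its rows has weight between $(1-\beta)M/2$ and $(1+\beta)M/2$. For each $\beta\in(0,1)$ there is $\kappa(\beta)$ such that an $a\times M$ matrix of this kind can be built in deterministic polynomial time whenever $M\ge\kappa a$. (To obtain an exact length $M$, repeat the $\beta/2$-balanced matrix of [12] and pad with zeros.)

*Freedman's inequality* [13]. If martingale differences are at most $b$, and their conditional variances sum to at most $v$, their sum exceeds $a>0$ with probability at most $\exp[-a^2/(2v+2ab/3)]$.

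*Perturbation.* If two states are at trace distance $D$, their errors differ by at most $2D$. For vectors,

$$\|\psi\psi^\dagger-\varphi\varphi^\dagger\|_1\le(\|\psi\|+\|\varphi\|)\,\|\psi-\varphi\|.\tag{4}$$

## 3. Results.

**Theorem 1.** *Fix $S\in(2,2\sqrt2)$ and $\delta>0$. There are $\gamma_0,c>0$ such that the following holds for all large $n$, a suitable $N$, and all $0<\gamma\le\gamma_0$.*

*(a) There is a function $f$, computable in deterministic polynomial time, with $m\ge(R(S)-\delta)n$ and $\varepsilon=O(e^{-c\gamma n})$ for all memoryless devices and all states.*

*(b) For fixed $Q<1/2$, there is a deterministic polynomial-time QKD post-processing with $m\ge(R(S)-h(Q)-\delta)n$ and the same bound on $\varepsilon$. Independent, identical rounds with CHSH value above $S$ and bit error rate $Q$ are accepted with probability tending to 1 as $\gamma n\to\infty$.*

For example, $\gamma=n^{-1/3}$, as in [6], gives $\varepsilon=e^{-\Omega(n^{2/3})}$. The Table compares the rates at CHSH values quoted in [1].

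| $S$ | 2.44 | 2.66 | 2.73 | 2.77 |
|---|---|---|---|---|
| Ref. [6], eq.2 | 0 | 0.03 | 0.21 | 0.41 |
| Theorem 1(a), eq.1 | 0.39 | 0.67 | 0.78 | 0.85 |

Table: Asymptotic number of secret bits per round, without seed.

We prove (a) and (b) together, putting $Q=0$ in (a). We may assume $\delta<R(S)-h(Q)$. The constants are

$$\eta=\frac{\delta}{12},\quad\gamma_0=\frac\eta2,\quad\theta=1-R(S)+5\eta,\quad L=\log\frac1\eta,\quad\beta=\frac{\eta^2}{2L^2}.$$

Note that $\theta+\eta\le1-\eta$. Let $k$ be a power of 2 with $k\ge1/\eta$ and $k\ge5\kappa(\beta)(2\log k+4)$. Put

$$K=k^2,\qquad \ell=\lfloor(1-\eta)n/K\rfloor,\qquad N=K\ell,\qquad d=\ell(\log K+4).$$

### *3.1 Raw series.*

We first express what the Bell test certifies in terms of phase errors, as in [14,15]. As in [6], we then truncate the state.

By Naimark's dilation the measurements may be taken projective. By Jordan's lemma, after padding one-dimensional blocks, $\mathcal A_i\otimes\mathcal B_i$ is a direct sum of two-qubit blocks in which

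$$A_0=\sigma_z,\quad A_1=\cos\alpha\,\sigma_z+\sin\alpha\,\sigma_x,\quad B_{0,1}=\cos\phi\,\sigma_z\pm\sin\phi\,\sigma_x .$$

Put $Z=\sigma_z\otimes1$ and $X=\sigma_x\otimes\sigma_x$. For any state of a block, Cauchy–Schwarz gives

$$\langle C\rangle\le2\sqrt{\langle\sigma_z\otimes\sigma_z\rangle^2+\langle\sigma_z\otimes\sigma_x\rangle^2+\langle X\rangle^2}\le2\sqrt{1+\langle X\rangle^2}.\tag{5}$$

The last step holds because the first two observables anticommute.

A CNOT gate turns $Z$ and $X$ into the Pauli operators of a single qubit. The space of a round is thus a qubit times a *label* register, whose basis specifies the block and the other qubit. Alice's key outcome is the value of $Z$. We write $e=0,1$ for $X=+1,-1$. On several rounds we write $|\tilde e\rangle\propto\sum_z(-1)^{e\cdot z}|z\rangle$.

A *cost operator* $W_i$ is an observable that is diagonal in the label and in $e$, with values

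$$w(0)=-\log(1-p),\qquad w(1)=-\log p .$$

The number $p\in[\eta,1-\eta]$ may depend on the round and on the label. Hence $0\le W_i\le L$. For a set $I$ of rounds, let $W_I=\sum_{i\in I}W_i$.

Consider vectors of the $N$ raw rounds together with a purifying system that includes Eve. We call such a vector *admissible* if it lies in the spectral subspace where the total cost of the $N$ rounds is at most $\theta N$.

**Lemma 1.** *There are cost operators, depending only on the measurements, with the following property. Let $\psi_\omega$ be the subnormalized purified state of the raw rounds, given accepted round types and test data $\omega$. Let $\psi'_\omega$ be its admissible part. Then $\sum_\omega\|\psi_\omega-\psi'_\omega\|^2\le e^{-\Omega(\gamma n)}$.*

*Proof.* Extend $R$ by zero below 2. The expansion

$$1-h\Big(\frac{1-v}2\Big)=\sum_{j\ge1}\frac{v^{2j}}{2j(2j-1)\ln2}$$

shows that $R$ is convex. Let $\lambda=R'(S)>0$. For a state of one block, let $q$ be the probability of $e=1$. Eq.5 gives $1-h(q)\ge R(\langle C\rangle)$, and so

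$$h(q)+\lambda\langle C\rangle\le1-R(S)+\lambda S.$$

If $p$ is the point of $[\eta,1-\eta]$ nearest to $q$, the mean cost is at most $h(q)-\log(1-\eta)\le h(q)+2\eta$. The mean cost is convex in $p$ and affine in the state. By the minimax theorem, a single $p$ serves for all states of the block. Choosing it in every block, we get the operator inequality

$$W_i+\lambda C_i\le1-R(S)+\lambda S+2\eta .\tag{6}$$

Now imagine that $W_i$ is measured in each key round, with result $w_i$. Put $\Delta_i=w_i/(1-\gamma)$ in key rounds and $\Delta_i=\lambda V_i/\gamma$ in test rounds. Given the past, the mean of $\Delta_i$ is bounded by the right side of eq.6. Both $|\Delta_i|$ and its conditional variance are $O(1/\gamma)$. Freedman's inequality gives

$$\sum_i\Delta_i\le n\,(1-R(S)+\lambda S+3\eta),$$

except with probability $e^{-\Omega(\gamma n)}$. In an accepted run the test rounds contribute at least $\lambda Sn$ to this sum. The cost of the raw rounds is then at most $(\theta-2\eta)n$, which is at most $\theta N$ for large $n$. Finally, the sum in the statement is the probability of accepting and finding a cost above $\theta N$. ∎

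By eq.4 and Cauchy–Schwarz, replacing each $\psi_\omega$ by $\psi'_\omega$ changes the error by $O(e^{-\Omega(\gamma n)})$. It remains to obtain an error $e^{-\Omega(n)}$ for every admissible unit vector $\psi$, with an extractor that does not know the cost operators.

### *3.2 The extractor.*

Write $z$ as an array $z(i,j)$ with $\ell$ rows, and with columns $j\in\mathbb Z_K$. Fix a $\beta$-balanced matrix $G$ of size $(5d-1)\times k\ell$, which exists by the choice of $k$. For a string $\sigma$ of $5d-1$ bits, define

$$\tau(\sigma)=T(\sigma')\sigma''\in\{0,1\}^d,$$

where $\sigma'$ holds its first $3d-1$ bits and $\sigma''$ its last $2d$. This is the operation used in [1], with a rectangular matrix.

The function $f$ has four steps.

*i) Fold.* In each row, XOR the entries whose columns are congruent modulo $k$. The result $v$ has $k\ell$ bits.

*ii) Make the seed.* Compute $s=\tau(Gv)$. Split it as $s=(r,t,t')$, where $r\in\mathbb Z_K^\ell$ and $t,t'$ have $2\ell$ bits each.

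*iii) Rotate and discard.* The rotated columns are $I_j(r)=\{(i,j+r_i):1\le i\le\ell\}$. Discard the first $k$ of them, whose union we call $J(r)$.

*iv) Hash.* For each of the $K-k$ kept columns $z_j$, output the $m_0$ bits $T(t)z_j$. Unneeded bits of $t$ are ignored.

Here $m_0=\lfloor(1-\theta-2\eta)\ell\rfloor-b$, with $b=0$ in case (a).

In case (b), Alice announces $s$. For each kept column she sends a syndrome of $\lceil(h(Q)+\eta)\ell\rceil$ bits of a fixed polar code [16], and a tag $T(t')z_j$ of $\lceil\eta\ell\rceil$ bits. Then $b$ is the sum of these two lengths. Bob decodes using $r$, the syndromes and his outcomes in the kept columns. He rejects if a tag disagrees, and otherwise applies step *iv*.

In both cases the output length is, for large $n$,

$$(K-k)m_0\ge(1-\eta)^2\,(R(S)-h(Q)-9\eta)\,n-O(1)\ge(R(S)-h(Q)-\delta)\,n .$$

### *3.3 Extracted series.*

We first show that the seed is nearly uniform in operator norm.

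**Lemma 2.** *Let $I$ be a set of $M$ rounds, and let $\Pi$ project onto $W_I\le(1-\eta)M$. Let $G'$ be a $\beta$-balanced $(5d-1)\times M$ matrix. For fixed $\sigma_0$ and $s$, let $P$ project onto the outcomes $z_I$ with $\tau(G'z_I+\sigma_0)=s$. Then*

$$\|\Pi P\Pi-2^{-d}\Pi\|\le\beta^{-1}2^{-2d}.$$

*Proof.* Both projectors are block diagonal in the labels, so we fix the labels. Then $\Pi$ projects onto the vectors $|\tilde e\rangle$ with $e$ in the set $\mathcal E=\{e:\sum_iw_i(e_i)\le(1-\eta)M\}$. Let $\mathcal C$ be the row space of $G'$.

We claim that each coset of $\mathcal C$ contains at most $1/\beta$ elements of $\mathcal E$. This is a weighted form of Johnson's bound. Write $w_i(e_i)=\mu_i-y_i(-1)^{e_i}$. Then $\mu_i=-\frac12\log[p_i(1-p_i)]\ge1$ and $|y_i|\le L$. Every $e\in\mathcal E$ therefore satisfies $\sum_iy_i(-1)^{e_i}\ge\eta M$.

Take $\Lambda$ elements of $\mathcal E$ in one coset, and let $g$ be the sum of their $\pm1$ vectors. Two distinct such vectors have inner product at most $\beta M$. Hence

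$$(\Lambda\eta M)^2\le\langle y,g\rangle^2\le L^2M\,(\Lambda M+\Lambda^2\beta M).$$

Since $\eta^2=2\beta L^2$, this gives $\Lambda\le1/\beta$.

Next write

$$P=2^{-d}\sum_{u\in\{0,1\}^d}(-1)^{u\cdot s}D_u,$$

where $D_u$ is diagonal with entries $(-1)^{u\cdot\tau(G'z_I+\sigma_0)}$, and $D_0=\mathbb 1$. Let $u\ne0$. By eq.3, $u\cdot\tau(\sigma)=\sigma'\cdot(u\sigma'')$. In any Fourier coefficient of $(-1)^{u\cdot\tau(\sigma)}$, the average over $\sigma'$ fixes the value of $u\sigma''$, and hence that of $\sigma''$. All these coefficients thus have modulus at most $2^{-2d}$.

The rows of $G'$ are independent, so

$$D_u=\sum_{a\in\mathcal C}\alpha_aZ^a,\qquad|\alpha_a|\le2^{-2d},\qquad Z^a=\bigotimes_iZ_i^{a_i}.$$

The operator $Z^a$ shifts $e$ to $e+a$. In the basis $|\tilde e\rangle$, each row of the Hermitian matrix $\Pi D_u\Pi$ then has at most $1/\beta$ nonzero entries, each of modulus at most $2^{-2d}$. Its norm is at most $\beta^{-1}2^{-2d}$. Summing over $u\neq0$ ends the proof. ∎

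The seed decides which rounds are discarded, and it is computed from all of them. The next lemma shows that this circularity is harmless.

In the *real* experiment, $s$ is computed from $z$. In the *ideal* one, $s$ is uniform and independent of the state. In both, the systems of the rounds in $J(r)$ are discarded. We retain $s$, Alice's other outcomes, Bob's other systems, and the purifying system.

**Lemma 3.** *For an admissible unit vector $\psi$, the real and ideal states are at trace distance at most $\beta^{-1}2^{-d}+3\sqrt\xi$, where $\xi=K\exp(-2\eta^2\ell/L^2)$.*

*Proof.* Let $\varphi_r$ be the projection of $\psi$ onto the subspace where $W_{I_j(r)}\le(\theta+\eta)\ell$ for all $j$. The cost operators commute, so $\varphi_r$ and $\psi-\varphi_r$ are both admissible.

Fix labels and a string $e$ of total cost at most $\theta N$. For uniform $r$, the cost of $I_j(r)$ is a sum of $\ell$ independent terms in $[0,L]$, with mean at most $\theta\ell$. Hoeffding's inequality and a union bound over $j$ give

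$$\mathbb E_r\|\psi-\varphi_r\|^2\le\xi .\tag{7}$$

Let $P_s$ project onto the raw series whose seed is $s$. Let $\mathcal N_r(\varphi)$ be the state obtained from $\varphi$ by measuring Alice's outcomes outside $J(r)$ and discarding $J(r)$. The real state has blocks $\mathcal N_r(P_s\psi)$, and the ideal one has blocks $2^{-d}\mathcal N_r(\psi)$. Below, $r$ is always the first part of $s$. We compare the blocks in three steps.

*Step 1.* The map $z\mapsto Gv$ has a $\beta$-balanced matrix, namely $G$ with each column repeated $k$ times. Apply Lemma 2 to all $N$ rounds. For large $n$, every admissible $\varphi$ satisfies $\|P_s\varphi\|^2\le2\cdot2^{-d}\|\varphi\|^2$. Therefore

$$\sum_s\|P_s(\psi-\varphi_r)\|^2\le2\xi,\qquad\sum_s\|P_s\varphi_r\|^2\le2 .$$

By eq.4 and Cauchy–Schwarz,

$$\sum_s\|\mathcal N_r(P_s\psi)-\mathcal N_r(P_s\varphi_r)\|_1\le(1+\sqrt2)\sqrt{2\xi}\le4\sqrt\xi .$$

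*Step 2.* In each row, $J(r)$ contains exactly one position from each class modulo $k$. Once the outcomes $z'$ outside $J=J(r)$ are fixed, we thus have $Gv=Gz_J+\sigma_0(z')$, for a suitable ordering of $J$. So $P_s$ acts on $J$ as a projector $P$ of Lemma 2.

Let $\varphi_{r,z'}$ be the component of $\varphi_r$ with outcomes $z'$. It lies in the subspace $W_J\le(1-\eta)|J|$, because $\theta+\eta\le1-\eta$ and the measurement of $z'$ does not act on $J$. For any operator $O$ outside $J$ with $\|O\|\le1$, Lemma 2 gives

$$|\langle\varphi_{r,z'}|(P-2^{-d})\otimes O|\varphi_{r,z'}\rangle|\le\beta^{-1}2^{-2d}\|\varphi_{r,z'}\|^2 .$$

Maximizing over $O$, and summing over $z'$ and $s$,

$$\sum_s\|\mathcal N_r(P_s\varphi_r)-2^{-d}\mathcal N_r(\varphi_r)\|_1\le\beta^{-1}2^{-d}.$$

*Step 3.* By eq.4 and eq.7,

$$\sum_s2^{-d}\|\mathcal N_r(\varphi_r)-\mathcal N_r(\psi)\|_1\le2\sqrt\xi .$$

Adding the three bounds and dividing by 2 proves the lemma. ∎

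*Proof of Theorem 1.* The keys, the messages and Bob's verdict are all obtained from what is retained in Lemma 3. At a price $e^{-\Omega(n)}$ we may therefore work in the ideal experiment. At the same price, by eq.7, we may replace $\psi$ by $\varphi_r$.

Fix $r$ and a kept column $j$. Consider a guesser who holds all systems outside $I_j(r)$. Measuring the labels of $I_j(r)$ does not affect the chance of guessing $z_j$. For each value of these labels, the state has the form $\sum_{e\in\mathcal F}|\tilde e\rangle\otimes\varphi_e$. Here $|\mathcal F|\le2^{(\theta+\eta)\ell}$, because the numbers $2^{-\sum_iw_i(e_i)}$ add up to 1. For any guessing measurement $\{M_x\}$, Cauchy–Schwarz gives the standard bound [17]

$$2^{-\ell}\sum_x\Big\|M_x^{1/2}\sum_{e\in\mathcal F}(-1)^{e\cdot x}\varphi_e\Big\|^2\le2^{-\ell}|\mathcal F|\sum_e\|\varphi_e\|^2 .$$

The guessing probability of $z_j$ is hence at most $2^{-(1-\theta-\eta)\ell}$, even given all the other columns.

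The messages about column $j$ multiply this probability by at most $2^b$. Restricting to the runs that Bob accepts can only lower it, as states are subnormalized. The string $t$ is independent of all these data. By leftover hashing, $T(t)z_j$ has error at most $2^{-\eta\ell/2}$, given $E$, $s$ and the other kept columns. Replacing the hashed columns by uniform strings one at a time gives a total error at most $K2^{-\eta\ell/2}$. This proves (a) and the secrecy in (b).

In the ideal experiment $t'$ is independent of both Alice's columns and Bob's decoded ones. So some wrong column passes its tag with probability at most $K2^{-\eta\ell}$.

Finally, honest devices pass the Bell test with probability tending to 1. In the ideal experiment the bit errors in each column are independent, with rate $Q$, so decoding succeeds with probability tending to 1 [16]. Lemmas 1 and 3 carry this over to the real experiment. ∎

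### *3.4 What cannot be improved.*

**Theorem 2.** *Let $\gamma\le1/2$ and $\gamma n\to\infty$, and let $N$ be such that $N$ key rounds occur with probability tending to 1.*

*(a) Any extractor of the raw series, seeded or not, with $\varepsilon\to0$ for all memoryless devices has $\limsup m/n\le R(S)$.*

*(b) Suppose Alice's device has memory, and learns the type of each round when it ends. Then for any fixed $f$ with $m\ge1$, there are devices for which $\varepsilon\ge\frac12-o(1)$.*

*Proof.* Part (a) is the attack of [2]. Take $S'\in(S,2\sqrt2)$ and $q=\frac12-\frac12\sqrt{S'^2/4-1}$. In each round Eve purifies the mixture of $|\phi^+\rangle$ and $|\phi^-\rangle$ with weights $1-q$ and $q$. Suitable measurements with $A_0=\sigma_z$ give $\langle C\rangle=S'$, so the run is accepted with probability tending to 1. The conditional entropy of the raw series is $NR(S')$, and applying a function cannot increase it. Continuity of the conditional entropy gives $m(1-o(1))\le NR(S')+O(1)$. Now let $S'\to S$.

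For (b) we use Marton's coupling [18], in the spirit of classical attacks on adaptive sources [19]. Let $\pi$ be the uniform distribution on those $z$ for which the first bit of $f$ takes its more frequent value. The devices share perfect Bell states.

Suppose $j<N$ raw bits have been recorded, and Alice's device receives setting 0. It measures honestly and obtains a uniform bit. It then outputs a bit with law $\pi(\cdot|z_1\dots z_j)$, which requires altering the honest bit only with probability $a_j=|\pi(0|z_1\dots z_j)-\frac12|$. The raw series has law $\pi$, so the first bit of the key is constant.

The relative entropy of $\pi$ to the uniform law is at most $\ln2$. The chain rule and Pinsker's inequality give $\mathbb E\sum_ja_j^2\le\frac12\ln2$, and hence $\mathbb E\sum_ja_j\le\sqrt N$. On average there are at most $2\gamma$ test rounds before each new key round. The expected number of altered test outcomes is thus at most $2\gamma\sqrt N$. Each changes $\hat S$ by $8/(\gamma n)$. So $\hat S\to2\sqrt2$ in probability, and the run is accepted. ∎

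### *3.5 The extractor used in [1].*

That extractor is $Y=T(t)x$, where $t$ and $x$ are disjoint parts of the raw series, of lengths $2\nu-1$ and $\nu$. We take them to be consecutive blocks.

In the model of Section 2.1, with $n$ large, it is insecure for every threshold $S<2.55$. Eve makes the devices classical, with CHSH value 2, over the stretch of rounds that will produce $x$. This stretch is at most a fraction $\frac13+o(1)$ of the run. There they output zeros, except for a single 1 near the middle. Elsewhere she supplies perfect Bell states, except in a small, evenly spread fraction of rounds, where both devices output a random bit that she knows. The mean CHSH value can be made arbitrarily close to $(2+4\sqrt2)/3>2.55$. With probability $1-\gamma-o(1)$, $Y$ is a central segment of $t$. It is then exactly uniform, so that statistical tests see nothing, and yet Eve knows a fixed fraction of its bits.

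Under stronger hypotheses, the conclusion of [1] can be proved at the very length used there. The values 2.73 and 0.74 below are those reported in [1] for the highest violation.

**Theorem 3.** *Let $\nu=2^{14}$. Suppose the raw rounds are independent pairs of qubits, measured projectively, whose purifications Eve holds. Suppose each has CHSH value at least 2.73, and a key outcome with min-entropy at least 0.74. Then $Y=T(t)x$ has error below $10^{-12}$ before error correction, even if $x$ is published.*

*Proof.* The argument is that of dual universal hashing with an imperfect seed [20], combined with a count of divisors.

Write the state of the rounds of $t$ as $\sum_e|\tilde e\rangle\otimes\psi_e$. Under the law $\|\psi_e\|^2$ the bits of $e$ are independent. By eq.5, each differs from its likelier value with probability at most 0.0355. Let $\mathcal F$ be the Hamming ball of relative radius 0.047 around the likeliest string. Since $h(0.047)<0.2736$, we have $|\mathcal F|\le2^{8966}$. The relative entropy of 0.047 with respect to 0.0355 exceeds 0.00175 nats. Chernoff's bound then gives $\Pr(e\notin\mathcal F)\le\exp(-57)$.

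Call $e$ *good for $x$* if $x\ne0$, $e\in\mathcal F$, and the polynomial $x$ divides no $e+e'$ with $e'\in\mathcal F\setminus\{e\}$. By eq.3, the parity $u\cdot Y$ is the observable $Z^{ux}$. For $u\neq0$ it has no matrix elements between good strings. On the good part of the state, $Y$ is therefore exactly uniform and independent of Eve. The rounds of $x$ are independent of those of $t$, so eq.4 gives

$$\varepsilon\le2\sqrt{\Pr(e\text{ is not good for }x)}.$$

A nonzero binary polynomial $\prod p^{a_p}$ of degree at most 32766 has

$$\prod_p(a_p+1)\le2^{32766/12}\prod_p(a_p+1)\,2^{-a_p\deg p/12}$$

divisors. Each factor in the last product is at most 8 for the 14 irreducibles of degree up to 5. It is at most $3/2$ for the 398 irreducibles of degree 6 to 11, and at most 1 for all others. So there are fewer than $2^{3006}$ divisors.

Each $e\in\mathcal F$ thus fails to be good for at most $2^{8966+3006}$ values of $x$. Each value has probability at most $2^{-0.74\nu}\le2^{-12124}$. Hence

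$$\varepsilon\le2\sqrt{\exp(-57)+2^{-152}}<10^{-12}.\qquad∎$$

## Conclusions.

For memoryless devices, fixing the extractor and giving it to Eve in advance costs nothing in asymptotic rate. One explicit function of the outcomes yields all the secrecy that the CHSH value certifies for them, at every violation. For QKD it gives the usual seeded rate $R(S)-h(Q)$. If Alice's device has memory and learns the types of past rounds, no fixed function of the raw series yields even one secret bit.

Theorem 1 is asymptotic. Its constants are large and have not been optimized, and it gives no useful bound at the lengths recorded in [1]. Theorem 3 covers those lengths, but only for independent rounds. As in [5,6], the settings and the test rounds must still be chosen at random. Finally, the model counts every round, so that applying it to a setup that keeps only coincidences requires a fair-sampling assumption.
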